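\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsfonts,mathtools}
\usepackage{tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\wK}{\widetilde K}

\begin{document}
\title{Lower bounds on the size of antisymmetric bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m(N,d)$ be the least number of fixed real continuous antisymmetric functions of $N$ particles in $\R^d$ whose combinations with continuous symmetric coefficients approximate every continuous antisymmetric function uniformly on compact sets. The Vandermonde determinant shows that $m(N,d)\le 2$ when $d\le 2$. We prove that $m(N,d)$ tends to infinity with $N$ for every $d\ge 3$. In three dimensions we obtain
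\[
2\lfloor \log_2 N\rfloor+1\le m(N,3)\le N+1,
\]
and the lower bound is attained for $N=2,3,4$. In particular, any $k$ continuous complex antisymmetric functions of at least $2^k$ particles in $\R^3$ have a common zero at which no two particles coincide. A small basis gives a nowhere-zero section of a sum of copies of the sign line bundle on the configuration space. Stiefel--Whitney and Chern classes exclude only boundedly many copies. We use the Euler class in $K$-theory instead, and show that the order of the sign bundle grows linearly with $N$.
\end{abstract}
\maketitle

\section{Introduction}

A function of $N$ points in $\R^d$ is antisymmetric if it changes sign whenever two of the points are exchanged. Wave functions of identical fermions have this property, and finding economical expressions for them is a basic problem in quantum chemistry and in the design of neural network wave functions \cite{pfau,hutter}. On the line there is a classical answer, which goes back to Cauchy: an antisymmetric polynomial is the Vandermonde determinant times a symmetric polynomial. This paper asks how many fixed antisymmetric factors are needed to replace the Vandermonde determinant in higher dimensions.

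The question comes from approximation theory. One looks for antisymmetric functions $\varphi_1,\dots,\varphi_m$, chosen once and for all, such that every continuous antisymmetric $\psi$ can be represented or uniformly approximated by a sum
\begin{equation}\label{eq:ansatz}
g_1\varphi_1+\cdots+g_m\varphi_m
\end{equation}
with continuous symmetric coefficients $g_k$. We write $m(N,d)$ for the least possible $m$; see Definition~\ref{def:basis}. Chen and Lu \cite{chenlu} constructed $\binom N2(d-1)+1$ Vandermonde determinants of linear projections which vanish simultaneously only when two particles coincide. Ye, Li, Gu, Lu, He and Wang \cite{ye} lowered this number to $dN+1$, deduced an exact representation of the form \eqref{eq:ansatz}, and left open whether fewer terms suffice. Related representations apply a nonlinear function to fixed antisymmetric features \cite{chenlu}, or to symmetric and antisymmetric features together \cite{fu}. For approximation in Sobolev norms rather than the uniform norm, Carleo and Rossi \cite{carleo} recently showed that one fixed determinant is enough.

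The available lower bounds concern special kinds of bases. As noted in \cite{chenlu}, the work of Dym, Lawrence and Siegel \cite{dym} gives $N(d-1)$ as the optimal number of linear projections. More generally, if each $\varphi_k$ comes with a continuous ordering of the particles wherever it is nonzero, then $m$ is at least the Schwarz genus of the covering of unordered by ordered configurations. This genus is linear in $N$ for $d\ge2$; see Karasev \cite{karasev}, and Baris \cite{baris} for its exact value. An antisymmetric function, however, selects only the parity of an ordering, so these bounds do not apply to $m(N,d)$. In the plane, for example, the real and imaginary parts of $\prod_{i<j}(z_i-z_j)$ form a basis of size two for every $N$. To our knowledge, it was not known whether a bounded number of functions also suffices in $\R^3$.

The same question has a purely topological form. Let $B_N$ be the space of unordered configurations of $N$ distinct points in $\R^d$, and let $L$ be the real line bundle on $B_N$ given by the sign representation. Then $m(N,d)$ is the least $m$ for which $L^{\oplus m}$ has a nowhere-zero section. Thus $m(N,d)-1$ is the least dimension of a sphere that receives an odd map from the sign double cover of $B_N$, an invariant studied for general involutions by Conner and Floyd \cite{cf}. The bundle $L$ is the determinant of the permutation bundle, whose stable order was studied by Yang \cite{yang} and by Cohen, Cohen, Kuhn and Neisendorfer \cite{cckn}. The $2$-primary part of that order is bounded independently of $N$, and so is the height of $w_1(L)$. Neither invariant therefore detects any growth of $m(N,d)$.

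Our main result is that $m(N,d)$ nevertheless grows. For all $d\ge 3$ and $N\ge 2$ we prove
\[
m(N,d)\ge 2\lfloor\log_2N\rfloor+2\Big\lfloor\frac{d-1}{2}\Big\rfloor-1 .
\]
Hence a number of basis functions independent of $N$ suffices if and only if $d\le2$. The bound assumes nothing about the basis beyond continuity. It remains true when \eqref{eq:ansatz} is replaced by an arbitrary function of $\varphi_1,\dots,\varphi_m$ and of any number of symmetric features.

In the other direction, we show for $d\ge2$ that
\[
m(N,d)\le (d-1)\lfloor N/2\rfloor+2,
\]
where the last summand can be replaced by $1$ if $N$ is even. This is about half the number required by linear projections. We also find the exact values
\[
m(2,3)=m(3,3)=3,\qquad m(4,3)=5 .
\]
We do not determine the order of growth of $m(N,d)$ between $\log N$ and $N$.

The lower bound rests on torsion in complex $K$-theory. Put $\lambda=[L\otimes\C]-1$. A nowhere-zero section of $L^{\oplus 2r}$ forces the Euler class
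\[
(-\lambda)^r=-2^{r-1}\lambda
\]
to vanish. Obstructions of this type go back to Atiyah \cite{atiyah}; see also Stolz \cite{stolz}. For two particles in $\R^3$ the class $\lambda$ has order $2$. Given a family of configurations, we form a family with twice as many particles by letting two copies travel around each other in a plane. We prove that this turns a homomorphism to $\Z/2^r$ sending $\lambda$ to a generator into such a homomorphism to $\Z/2^{r+1}$. The mechanism is that of the Pontryagin square. Its effect on torsion is familiar from Browder's work on $H$-spaces \cite{browder} and, in $K$-theory, from McClure's work on infinite loop spaces \cite{mcclure}. We give a direct proof of the version we need.

Section~\ref{sec:pre} fixes notation and collects the facts from $K$-theory that we use. Section~\ref{sec:torus} proves the doubling statement, and Section~\ref{sec:main} applies it to configuration spaces. The upper bound and the exact values are in Section~\ref{sec:upper}. Section~\ref{sec:versus} compares the $K$-theoretic obstruction with the cohomological one, and Section~\ref{sec:remarks} lists some remaining questions.

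\section{Preliminaries and notation}\label{sec:pre}

We always assume $N\ge2$. Functions are real-valued unless another target is named. For a space $X$, we write $X_+$ for $X$ with a disjoint base point. A pointed space and its suspension spectrum are denoted by the same symbol.

\subsection{Antisymmetric functions and configuration spaces}
The symmetric group $S_N$ acts on $(\R^d)^N$ by permuting the factors. A function $\psi$ with values in a real vector space is \emph{symmetric} if $\psi(\sigma x)=\psi(x)$ for all $\sigma\in S_N$, and \emph{antisymmetric} if $\psi(\sigma x)=\sgn(\sigma)\psi(x)$. An antisymmetric function vanishes on the collision set
\[
\Delta=\{x\in(\R^d)^N: x_i=x_j\text{ for some }i\ne j\}.
\]

\begin{definition}\label{def:basis}
Continuous antisymmetric functions $\varphi_1,\dots,\varphi_m$ on $(\R^d)^N$ form an \emph{antisymmetric basis} if every continuous antisymmetric function is a limit, uniformly on compact sets, of sums $\sum_k g_k\varphi_k$ with $g_k$ continuous and symmetric. The least size of an antisymmetric basis is denoted by $m(N,d)$.
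\end{definition}

Let
\[
F_N=(\R^d)^N\setminus\Delta,\qquad B_N=F_N/S_N .
\]
We regard a point of $B_N$ as an $N$-element subset $c\subset\R^d$. The \emph{permutation bundle} $E$ on $B_N$ has fiber $\R^c$ at $c$, and the \emph{sign bundle} is $L=\Lambda^NE$. Sections of $L^{\oplus m}$ are the same as continuous antisymmetric maps $F_N\to\R^m$.

For $d\ge2$, the space $B_N$ is connected and is homotopy equivalent to a finite CW complex of dimension $(d-1)(N-1)$; see \cite[Theorem~3.13]{bz}.

\subsection{Preliminaries on $K$-theory}
Let $X$ be a finite CW complex. For a real line bundle $\xi$ on $X$ we put
\[
\xi_\C=\xi\otimes\C,\qquad \lambda(\xi)=[\xi_\C]-1\in K^0(X).
\]
Since $\xi\otimes\xi$ is trivial, we have $\lambda(\xi)^2=-2\lambda(\xi)$.

\begin{lemma}\label{lem:euler}
If $r\ge 1$ and $\xi^{\oplus 2r}$ has a nowhere-zero section, then $2^{r-1}\lambda(\xi)=0$.
\end{lemma}
\begin{proof}
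The complex bundle $V=\xi_\C^{\oplus r}$ has a nowhere-zero section. Exterior multiplication by this section makes $\Lambda^\bullet V$ an exact complex. Therefore
\[
0=\sum_i(-1)^i[\Lambda^iV]=(1-[\xi_\C])^r=-2^{r-1}\lambda(\xi).\qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Theorem~7.3]{adams}}]\label{thm:adams}
Let $a\ge1$ and let $\xi$ be the tautological line bundle on $\RP^{2a}$. Then $\wK^0(\RP^{2a})$ is cyclic of order $2^a$ and is generated by $\lambda(\xi)$.
\end{theorem}

We write $K$ for the spectrum of periodic complex $K$-theory. It is a commutative ring spectrum, and we use its homotopy category of modules as in \cite{ekmm}. Given a spectrum $Y$, a map $u:Y\to K\wedge X_+$ and a class $\alpha\in K^0(X)$, let $\langle\alpha,u\rangle\in\wK^0(Y)$ be the composite
\[
Y\xrightarrow{\ u\ }K\wedge X_+\xrightarrow{1\wedge\alpha}K\wedge K\longrightarrow K .
\]
This pairing is additive in $\alpha$ and natural in $X$ and $Y$.

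For $n\ge2$ let $M_n=S^1\cup_n e^2$ be the Moore space. We identify $\wK^0(M_n)$ with $\Z/n$ by means of the generator pulled back from $S^2$.

\begin{lemma}[Realization of homomorphisms]\label{lem:realize}
Every group homomorphism $\chi:K^0(X)\to\Z/n$ has the form $\chi=\langle-,u\rangle$ for some map $u:M_n\to K\wedge X_+$.
\end{lemma}
\begin{proof}
Maps $u$ correspond to $K$-module maps $K\wedge M_n\to K\wedge X_+$, classes $\alpha$ correspond to $K$-module maps $K\wedge X_+\to K$, and the pairing is composition.

Decompose the finitely generated groups $\pi_1(K\wedge X_+)$ and $\pi_2(K\wedge X_+)$ into cyclic summands. A generator gives a module map from $K\wedge S^1$ or $K\wedge S^2$. If the generator has finite order $q$, this map extends over $K\wedge M_q$ or $K\wedge\Sigma M_q$, respectively. By Bott periodicity, the sum of these maps is an isomorphism on all homotopy groups. Thus $K\wedge X_+$ is a finite wedge of modules of the forms
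\[
K\wedge S^1,\qquad K\wedge S^2,\qquad K\wedge M_q,\qquad K\wedge\Sigma M_q ,
\]
which contribute the summands $0$, $\Z$, $\Z/q$ and $0$ to $K^0(X)$.

It suffices to realize $\chi$ on each summand. The homomorphism $\Z\to\Z/n$ with $1\mapsto c$ is induced by $c$ times the pinch map $M_n\to S^2$. A homomorphism $\Z/q\to\Z/n$ with $1\mapsto c$ satisfies $n\mid cq$. It is induced by a stable map $M_n\to M_q$ of degree $cq/n$ on the bottom cell and degree $c$ on the top cell.
\end{proof}

\section{$K$-theory of the exchange torus}\label{sec:torus}

For a finite CW complex $X$, let $\tau$ be the map that exchanges the two factors of $X\times X$. We call its mapping torus
\[
W(X)=\big(X\times X\times[0,1]\big)\big/\big((x,x',1)\sim(x',x,0)\big)
\]
the \emph{exchange torus} of $X$. It is a finite CW complex, and it is connected if $X$ is. Let $i:X\times X\to W(X)$ be the inclusion at $t=0$. As for any mapping torus, there is a cofiber sequence of spectra
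\begin{equation}\label{eq:wang}
(X\times X)_+\xrightarrow{1-\tau}(X\times X)_+\xrightarrow{\ i\ }W(X)_+ .
\end{equation}
We begin with the corresponding construction for a Moore space.

\begin{lemma}\label{lem:moore}
Let $n\ge2$ be even, let $M=M_n$, and define a spectrum $C$ by the cofiber sequence
\[
M\wedge M\xrightarrow{1-\tau}M\wedge M\xrightarrow{\ j\ }C .
\]
Then $\wK^0(M\wedge M)\cong\Z/n$, generated by the external square of the generator of $\wK^0(M)$. Moreover, $\wK^0(C)\cong\Z/2n$, and $j^*$ is reduction modulo $n$.
\end{lemma}
\begin{proof}
The reduced cellular cochain complex of $M$ has generators $y$ and $x$ in degrees $1$ and $2$, with $\delta y=nx$. The reduced cochain complex $A$ of $M\wedge M$ is its tensor square, so
\[
\delta(y\otimes y)=n(x\otimes y-y\otimes x),\qquad
\delta(x\otimes y)=\delta(y\otimes x)=n\,x\otimes x .
\]
The map $\tau^*$ fixes $x\otimes x$, exchanges $x\otimes y$ with $y\otimes x$, and negates $y\otimes y$. The cochains of $C$ in degree $q$ are $A^q\oplus A^{q-1}$, with differential
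\[
\delta(a,b)=\big(\delta a,\ (1-\tau^*)a-\delta b\big).
\]
The cocycles of degree $4$ are freely generated by
\[
s=(x\otimes x,\,0),\qquad t=(0,\,x\otimes y-y\otimes x),
\]
and the coboundaries of degree $4$ are generated by
\[
\delta(x\otimes y,0)=ns+t,\qquad \delta(y\otimes x,0)=ns-t,\qquad \delta(0,y\otimes y)=-nt .
\]
Eliminating $t$, we see that $H^4(C;\Z)$ is generated by $s$ with the relations $2ns=0$ and $n^2s=0$. Since $n$ is even, this group is $\Z/2n$. The class $s$ restricts to the generator $x\otimes x$ of $H^4(M\wedge M;\Z)=\Z/n$.

Both $M\wedge M$ and $C$ have cells only in dimensions $2$ to $5$, and neither has a nonzero cocycle of degree $2$. Their reduced cohomology therefore lies in degrees $3$, $4$ and $5$. All differentials in the Atiyah--Hirzebruch spectral sequences vanish for degree reasons, and $\wK^0$ is identified with $H^4$ for both spectra, compatibly with $j$. The lemma follows.
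\end{proof}

\begin{definition}
Let $r\ge1$. A real line bundle $\xi$ on a finite connected CW complex $X$ is \emph{$r$-detected} if there is a group homomorphism $\chi:K^0(X)\to\Z/2^r$ with $\chi(\lambda(\xi))=1$.
\end{definition}

If $\xi$ is $r$-detected, then $2^{r-1}\lambda(\xi)\ne0$.

\begin{lemma}[Doubling]\label{lem:double}
Let $\xi$ be an $r$-detected line bundle on $X$. Let $\zeta$ be a real line bundle on $W(X)$ such that $i^*\zeta$ is the external tensor product $\xi\boxtimes\xi$. Then $\zeta$ is $(r+1)$-detected.
\end{lemma}
\begin{proof}
Put $n=2^r$ and $M=M_n$, and choose $\chi:K^0(X)\to\Z/n$ with $\chi(\lambda(\xi))=1$. Subtracting a multiple of the rank homomorphism does not change $\chi(\lambda(\xi))$. We may therefore assume that
\[
\chi(1)=0,\qquad \chi([\xi_\C])=1 .
\]
By Lemma~\ref{lem:realize}, we have $\chi=\langle-,u\rangle$ for some $u:M\to K\wedge X_+$. Let $u^{(2)}$ be the composite
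\[
M\wedge M\xrightarrow{u\wedge u}K\wedge X_+\wedge K\wedge X_+\longrightarrow K\wedge(X\times X)_+ ,
\]
in which the second map multiplies the two copies of $K$. This multiplication is associative and commutative in the homotopy category. Hence
\begin{equation}\label{eq:product}
\langle\alpha\times\beta,u^{(2)}\rangle=\chi(\alpha)\chi(\beta)\quad\text{in }\wK^0(M\wedge M)=\Z/n
\end{equation}
for all $\alpha,\beta\in K^0(X)$, and $u^{(2)}\circ\tau=(1\wedge\tau)\circ u^{(2)}$.

The last identity says that the left square of the following diagram commutes in the homotopy category:
\[
\begin{tikzcd}
M\wedge M \arrow[r,"1-\tau"] \arrow[d,"u^{(2)}"] & M\wedge M \arrow[r,"j"] \arrow[d,"u^{(2)}"] & C \arrow[d,dashed,"v"]\\
K\wedge(X\times X)_+ \arrow[r,"1-\tau"] & K\wedge(X\times X)_+ \arrow[r,"1\wedge i"] & K\wedge W(X)_+ .
\end{tikzcd}
\]
Both rows are cofiber sequences, the second by \eqref{eq:wang}. So there is a map $v$ that makes the right square commute. By Lemma~\ref{lem:moore}, it defines a homomorphism
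\[
\chi'=\langle-,v\rangle:K^0(W(X))\longrightarrow\wK^0(C)=\Z/2^{r+1}.
\]
We have $i^*\lambda(\zeta)=[\xi_\C]\times[\xi_\C]-1\times1$. The right square and \eqref{eq:product} now give
\[
j^*\chi'(\lambda(\zeta))=\langle i^*\lambda(\zeta),u^{(2)}\rangle=\chi([\xi_\C])^2-\chi(1)^2=1 .
\]
Since $j^*$ is reduction modulo $2^r$ and $r\ge1$, the element $\chi'(\lambda(\zeta))$ is odd. Multiplying $\chi'$ by its inverse gives the required homomorphism.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We first translate Definition~\ref{def:basis} into a statement about the sign bundle. The implication from (2) to (1) below is a variant of the argument of \cite[Theorem~1]{ye}.

\begin{lemma}\label{lem:translate}
For $m\ge1$ the following are equivalent.
\begin{enumerate}
\item There is an antisymmetric basis of size $m$.
\item There is a continuous antisymmetric map $\varphi:(\R^d)^N\to\R^m$ whose zero set is $\Delta$.
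\item The bundle $L^{\oplus m}$ on $B_N$ has a nowhere-zero section.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x\in F_N$. For a general vector $w\in\R^d$, the antisymmetric polynomial
\begin{equation}\label{eq:vandermonde}
\prod_{i<j}w\cdot(x_i-x_j)
\end{equation}
is nonzero at $x$. So the members of an antisymmetric basis cannot all vanish at $x$, and (1) implies (2).

Assume (2), and let $\psi$ be continuous and antisymmetric. For $\varepsilon>0$ the functions
\[
g_k=\frac{\psi\varphi_k}{|\varphi|^2+\varepsilon}
\]
are continuous and symmetric, and
\[
\Big|\psi-\sum_kg_k\varphi_k\Big|=\frac{\varepsilon|\psi|}{|\varphi|^2+\varepsilon}.
\]
Since $\psi$ vanishes on $\Delta$, the right side decreases pointwise to zero as $\varepsilon\to0$. By Dini's theorem it does so uniformly on compact sets. This proves (1).

Restriction to $F_N$ shows that (2) implies (3). Conversely, let $s:F_N\to\R^m\setminus\{0\}$ be continuous and antisymmetric. Then
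\[
\varphi(x)=\Big(\min_{i<j}|x_i-x_j|\Big)\frac{s(x)}{|s(x)|},
\]
extended by zero on $\Delta$, satisfies (2).
\end{proof}

The same number governs exact representations in the sense of \cite{ye}, where the fixed functions are continuous only away from $\Delta$. Indeed, for $s$ as above put $f=s/|s|$ on $F_N$ and $f=0$ on $\Delta$. Then $\psi=\sum_k(\psi f_k)f_k$, and each $\psi f_k$ is continuous and symmetric. Conversely, fixed functions that represent all the polynomials \eqref{eq:vandermonde} have no common zero on $F_N$.

\begin{theorem}\label{thm:power}
Let $d\ge3$, $a=\lfloor(d-1)/2\rfloor$ and $k\ge1$. There are a finite connected CW complex $X_k$ and a map $f_k:X_k\to B_{2^k}$ such that $f_k^*L$ is $(a+k-1)$-detected.
\end{theorem}
\begin{proof}
We argue by induction on $k$. Let $X_1=\RP^{2a}$, and let $f_1$ send the line spanned by a unit vector $v\in\R^{2a+1}\subset\R^d$ to the configuration $\{v,-v\}$. Exchanging the two points replaces $v$ by $-v$, so $f_1^*L$ is the tautological line bundle. It is $a$-detected by Theorem~\ref{thm:adams}.

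Suppose that $f_k$ has been constructed. Since $X_k$ is compact, we may rescale and assume that every configuration $f_k(x)$ lies in the open unit ball. Put
\[
e(t)=(\cos\pi t,\sin\pi t,0,\dots,0)\in\R^d,\qquad 0\le t\le1 .
\]
Let $X_{k+1}=W(X_k)$, and define
\[
f_{k+1}(x,x',t)=\big(f_k(x)+e(t)\big)\cup\big(f_k(x')-e(t)\big).
\]
The open unit balls with centers $e(t)$ and $-e(t)$ are disjoint, so this set has $2^{k+1}$ points. Since $e(1)=-e(0)$, we have $f_{k+1}(x,x',1)=f_{k+1}(x',x,0)$. Thus $f_{k+1}$ is a continuous map $X_{k+1}\to B_{2^{k+1}}$.

On the fiber $X_k\times X_k$ at $t=0$, the bundle $f_{k+1}^*E$ is the direct sum of the pullbacks of $f_k^*E$ from the two factors. Taking determinants gives
\[
i^*f_{k+1}^*L\cong f_k^*L\boxtimes f_k^*L .
\]
Lemma~\ref{lem:double} shows that $f_{k+1}^*L$ is $(a+k)$-detected.
\end{proof}

To pass from powers of two to all $N$, we keep the remaining particles at rest.

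\begin{theorem}[A logarithmic lower bound for all $N$]\label{thm:main}
For all $d\ge3$ and $N\ge2$,
\[
m(N,d)\ge 2\lfloor\log_2N\rfloor+2\Big\lfloor\frac{d-1}{2}\Big\rfloor-1 .
\]
In particular, $m(N,3)\ge2\lfloor\log_2N\rfloor+1$.
\end{theorem}
\begin{proof}
Let $k=\lfloor\log_2N\rfloor$ and $r=\lfloor(d-1)/2\rfloor+k-1$. Choose $N-2^k$ distinct points outside a ball that contains all the configurations $f_k(x)$. Adding them to each $f_k(x)$ gives a map $f:X_k\to B_N$. The bundle $f^*E$ is the sum of $f_k^*E$ and a trivial bundle, so $f^*L\cong f_k^*L$. By Theorem~\ref{thm:power},
\[
2^{r-1}\lambda(f^*L)\ne0 .
\]
Suppose that $m(N,d)\le2r$. By Lemma~\ref{lem:translate}, the bundle $L^{\oplus2r}$ has a nowhere-zero section, and hence so does $(f^*L)^{\oplus2r}$. This contradicts Lemma~\ref{lem:euler}. Therefore $m(N,d)\ge2r+1$.
\end{proof}

\begin{corollary}
For fixed $d$, the number $m(N,d)$ is bounded in $N$ if and only if $d\le2$.
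\end{corollary}
\begin{proof}
The real and complex Vandermonde determinants satisfy Lemma~\ref{lem:translate}(2) for $d=1$ and $d=2$, with $m=1$ and $m=2$ respectively. For $d\ge3$ apply Theorem~\ref{thm:main}.
\end{proof}

The lower bound also holds on bounded domains and for nonlinear representations.

\begin{corollary}\label{cor:nonlinear}
Let $\Omega\subset\R^d$ contain an open ball. Let $\eta:\Omega^N\setminus\Delta\to\R^m$ be continuous and antisymmetric, with $m<m(N,d)$. Then $\eta$ has a zero. Moreover, there is an antisymmetric polynomial $\psi$ such that
\[
\sup_{x\in\Omega^N\setminus\Delta}\big|\psi(x)-G(\theta(x),\eta(x))\big|\ge1
\]
for every permutation-invariant map $\theta$ and every real-valued function $G$.
\end{corollary}
\begin{proof}
An open ball is homeomorphic to $\R^d$, so Lemma~\ref{lem:translate} gives a point $x$ with $\eta(x)=0$. Choose a multiple $\psi$ of a polynomial \eqref{eq:vandermonde} with $\psi(x)=1$, and let $\sigma$ be a transposition. Then $(\theta,\eta)$ takes the same value at $x$ and at $\sigma x$, while $\psi(\sigma x)=-1$. The error is therefore at least $1$ at one of these two points.
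\end{proof}

For $d=3$ and $N\ge2^k$, Corollary~\ref{cor:nonlinear} applies to maps with values in $\C^k=\R^{2k}$. This gives the statement on common zeros in the abstract.

\section{Upper bound and exact values}\label{sec:upper}

In this section we construct a section on a covering of odd degree, where the particles are matched in pairs, and then descend it. The descent uses the Euler class in stable cohomotopy.

For a real vector bundle $V$ on a finite connected CW complex $B$, let $\omega^0(B;-V)$ be the zeroth stable cohomotopy group of the Thom spectrum $B^{-V}$. It is a module over the unreduced stable cohomotopy ring $\omega^0(B)$.

\begin{theorem}[{\cite[Part~II, \S4]{cj}}]\label{thm:crabb}
There is an Euler class $e(V)\in\omega^0(B;-V)$, natural under pullback, which vanishes if $V$ has a nowhere-zero section. The converse holds if $\dim B<2(\operatorname{rank}V-1)$.
\end{theorem}

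\begin{lemma}\label{lem:transfer}
Let $p:B'\to B$ be a covering with $q$ sheets. If $p^*V$ has a nowhere-zero section, then $e(V)$ is annihilated by a power of $q$.
\end{lemma}
\begin{proof}
We have $p^*e(V)=0$. The projection formula for the transfer $p_!$ gives $p_!(1)\,e(V)=0$. The class $\nu=q-p_!(1)\in\omega^0(B)$ restricts to zero on the $0$-skeleton, so it is nilpotent. Since $q\,e(V)=\nu\,e(V)$, we get $q^le(V)=\nu^le(V)=0$ for large $l$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $d\ge2$. Then
\[
m(N,d)\le
\begin{cases}
(d-1)\lfloor N/2\rfloor+1,& N\text{ even},\\
(d-1)\lfloor N/2\rfloor+2,& N\text{ odd}.
\end{cases}
\]
In particular, $m(N,3)\le N+1$.
\end{theorem}
\begin{proof}
Let $m$ be the stated bound, and put $n=\lfloor N/2\rfloor$ and $V=L^{\oplus m}$. Let $H=S_2\wr S_n\subset S_N$ be the stabilizer of the matching $\{1,2\},\dots,\{2n-1,2n\}$. Its index $N!/(2^nn!)$ is odd.

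Identify $v\in\R^d$ with the real polynomial $p_v(t)=v_1+v_2t+\cdots+v_dt^{d-1}$, and define
\[
\Phi(x)=\prod_{i=1}^np_{x_{2i-1}-x_{2i}}(t),\qquad x\in F_N .
\]
This is a nonzero polynomial of degree at most $(d-1)n$, and so a nonzero vector in $\R^m$. A transposition within one pair changes the sign of $\Phi$. An exchange of two pairs is an even permutation and leaves $\Phi$ unchanged. Thus $\Phi$ is a nowhere-zero section of the pullback of $V$ to $F_N/H$.

Replace $B_N$ by a homotopy equivalent finite complex of dimension $(d-1)(N-1)$. By Lemma~\ref{lem:transfer}, the class $e(V)$ is annihilated by an odd integer. It is also annihilated by a power of $2$, because $V$ is trivial on the sign double cover. Hence $e(V)=0$. For both parities of $N$ we have $(d-1)(N-1)<2(m-1)$. Theorem~\ref{thm:crabb} gives a nowhere-zero section of $V$, and Lemma~\ref{lem:translate} finishes the proof.
\end{proof}

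\begin{corollary}
We have $m(2,3)=m(3,3)=3$ and $m(4,3)=5$.
\end{corollary}
\begin{proof}
The lower bounds come from Theorem~\ref{thm:main}, and the upper bounds for $N=2,4$ come from Theorem~\ref{thm:upper}. For $N=3$, put $u_{ij}=(x_j-x_i)/|x_j-x_i|$ and consider the antisymmetric map
\[
s(x)=u_{12}+u_{23}+u_{31}+(x_2-x_1)\times(x_3-x_1)
\]
from $F_3$ to $\R^3$. If the points are not collinear, the last term is nonzero and orthogonal to the other three. If they are collinear, the last term is zero and $s(x)$ is an odd multiple of a unit vector. So $s$ has no zero.
\end{proof}

\section{$K$-theory versus cohomology}\label{sec:versus}

The usual obstructions to a nowhere-zero section are the top Stiefel--Whitney class $w_1(L)^m$ of $L^{\oplus m}$ and the top Chern class $c_1(L_\C)^r$ of $L_\C^{\oplus r}$. The following standard transfer argument shows that they give no bound that grows with $N$.

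\begin{lemma}
Let $q\ge d$ be a power of $2$. Then $w_1(L)^q=0$, and $c_1(L_\C)^r=0$ whenever $2r>q$.
\end{lemma}
\begin{proof}
Write $w=w_1(L)$, and let $H$ be as in the proof of Theorem~\ref{thm:upper}. Since $H$ has odd index, pullback to $F_N/H$ is injective in cohomology modulo $2$. Consider the covering of $F_N/H$ that marks one of the pairs. The direction of the marked pair defines a map to $\RP^{d-1}$. Let $z$ be the pullback of the first Stiefel--Whitney class of the tautological bundle.

On $F_N/H$, the bundle $L$ is the tensor product of the lines attached to all the pairs, so $w$ pulls back to the transfer $\tr(z)$. The transfer commutes with Steenrod squares, and on classes of degree one the $q$-th power is a composite of Steenrod squares. Hence $\tr(z)^q=\tr(z^q)=0$.

Finally, $c_1(L_\C)^r$ is the integral Bockstein of $w^{2r-1}$, and $w^{2r-1}=0$ when $2r>q$.
\end{proof}

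The Euler class in $K$-theory has a limit as well. In dimension three, it cannot improve Theorem~\ref{thm:main} by more than $4$.

\begin{lemma}\label{lem:limit}
Let $d=3$ and $k=\lfloor\log_2N\rfloor$. Then $2^{k+2}\lambda(L)=0$ in $K^0(B_N)$.
\end{lemma}
\begin{proof}
By \cite[Theorem~1.1]{cckn}, the bundle $E^{\oplus s}$ is stably trivial for some $s$ equal to four times an odd number. Consider the polynomial
\[
\gamma(t)=\sum_{i=0}^N[\Lambda^i(E\otimes\C)]\,t^i(1-t)^{N-i}=1+\gamma_1t+\cdots+\gamma_Nt^N .
\]
This construction takes direct sums to products and trivial bundles to $1$, so $\gamma(t)^s=1$. Differentiating and multiplying by $\gamma(t)$ gives $s\gamma'(t)=0$. That is, $sj\gamma_j=0$ for $1\le j\le N$.

Now $\lambda(L)=\gamma(1)-1=\gamma_1+\cdots+\gamma_N$, so $\lambda(L)$ is annihilated by an odd multiple of $2^{k+2}$. Its order is a power of $2$, because it is nilpotent and $\lambda(L)^2=-2\lambda(L)$.
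\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We close with two questions that our arguments do not answer.

\subsection{How fast does $m(N,d)$ grow?}
For fixed $d\ge3$, Theorems~\ref{thm:main} and~\ref{thm:upper} leave a gap between $\log N$ and $N$. The equality
\[
m(N,3)=2\lfloor\log_2N\rfloor+1
\]
holds for $N\le4$, and the first case not decided here is $m(5,3)\in\{5,6\}$. By Lemma~\ref{lem:limit}, a lower bound of larger order would need an invariant finer than the Euler class in complex $K$-theory.

\subsection{Can small bases be written down?}
Theorem~\ref{thm:upper} comes from obstruction theory and provides no formula. For numerical work one would like a basis that is both small and cheap to evaluate. A first step would be to find five explicit antisymmetric polynomials in four points of $\R^3$ whose common real zeros are exactly the collisions. They should illustrate how a basis can choose the parity of an ordering without choosing the ordering itself.

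\end{document}
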